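# K₁ of p-adic group rings without a lift of Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe $K_1(R[G])/SK_1(R[G])$ by explicit congruences between units of abelian group rings. The description holds for every finite group $G$, every prime $p$, and every $p$-adically complete commutative ring $R$ without $p$-torsion. As a consequence, Taylor's fixed point theorem for group determinants holds with arbitrary ramification, as conjectured by Izychev and Venjakob. We also treat Iwasawa algebras.

## 1. Introduction

Let $p$ be a prime and $G$ a finite group. A **$p$-adic ring** is a commutative ring $R$ without $p$-torsion such that $R=\varprojlim R/p^n$. Examples are the ring of integers of any finite extension of $\mathbb Q_p$ or of $\mathbb C_p$, and any $p$-torsion-free complete Noetherian local ring of residue characteristic $p$.

For $H\le G$ write $H'=[H,H]$ and $H^{ab}=H/H'$. For $X\in M_n(R[G])$, let $\theta_H(X)$ be the determinant of right multiplication by $X$ on the free left $R[H^{ab}]$-module $R[H'\backslash G]^n$. This defines
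$$\theta=(\theta_H)_H:K_1(R[G])\longrightarrow \prod_{H\le G}R[H^{ab}]^\times .$$

Put $O=\mathbb Z_p[\mu_{|G|}]$ and $R_O=R\otimes_{\mathbb Z_p}O$. Every character $\chi$ of $G$ is afforded by a representation over $O$. Let $\mathrm{Det}(X)(\chi)\in R_O$ be the determinant of $X$ in that representation. For a linear character $\psi$ of $H$,
$$\mathrm{Det}(X)(\mathrm{Ind}_H^G\psi)=\psi(\theta_H(X)).\tag{1}$$
By Brauer's induction theorem, $\theta$ and $\mathrm{Det}$ have the same kernel on $K_1(R[G])$. This kernel is $SK_1(R[G])$. So the image of $\theta$ is $K_1'(R[G]):=K_1(R[G])/SK_1(R[G])$, and the problem is to describe that image.

### Known results

* Kakde [K1], extending work of Kato, described $K_1(\mathbb Z_p[G])$ modulo its $p$-power torsion when $G$ is a $p$-group.
* Kakde [K2] then described $K_1'$ of the Iwasawa algebra of a one-dimensional pro-$p$ Lie group, for odd $p$ and unramified coefficients. See also Schneider–Venjakob [SV].
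* Ritter and Weiss [RW], generalising a congruence of Wall [Wa], proved their Möbius–Wall congruence for odd $p$ and an abelian normal subgroup of $p$-power index. Venjakob [Ve] discusses how far their methods describe the image of $\theta$ in the pro-$p$ case.
* Taylor's fixed point theorem [Ta] gives Galois descent for $K_1'$ in the absence of wild ramification. Chinburg, Pappas and Taylor [CPT] proved versions for $p$-adic domains that admit a lift of Frobenius. Izychev and Venjakob [IV, §2.1] conjectured descent for rings of integers with arbitrary finite ramification, and Snaith [Sn] examined the obstructions in the ramified case.

The descriptions and descent theorems above rest on the integral logarithm of Oliver and Taylor, whose definition uses a Frobenius on the coefficients.

### New results

Let $\mathrm{ver}^K_H:K^{ab}\to H^{ab}$ be the transfer. Put $W_H=N_G(H)/H$, and let $T_H$ be the image of the trace $x\mapsto\sum_{w\in W_H}wxw^{-1}$ on $R[H^{ab}]$. Let $\mathrm{Gh}(R)$ be the ring of tuples $y\in\prod_H R[H^{ab}]$ with $y_{gHg^{-1}}=gy_Hg^{-1}$ for all $g$ and $H$.

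Let $\mathcal P$ be the set of conjugacy classes of pairs $(K,k)$ with $K\le G$ and $k\in K^{ab}$. Let $n(K,k)$ be the order of the stabiliser of $k$ in $W_K$. For $a=(a_{K,k})\in R^{\mathcal P}$, define $w(a)\in \mathrm{Gh}(R)$ by
$$w_H(a)=\sum_{H\le K\le G}\ \sum_{k\in K^{ab}} n(K,k)\,a_{K,k}^{[K:H]}\,\mathrm{ver}^K_H(k).\tag{2}$$

We consider two conditions on $y\in\prod_H R[H^{ab}]^\times$.

**(W)** $y=w(a)$ for some $a\in R^{\mathcal P}$.

**(B)** Whenever $\sum n_i\,\mathrm{Ind}_{H_i}^G\psi_i=0$, with $n_i\in\mathbb Z$ and $\psi_i$ linear, we have $\prod\psi_i(y_{H_i})^{n_i}=1$ in $R_O$.

Condition (B) is the obvious constraint from (1), and it suffices to check it on a finite basis of the relations.

Condition (W) is a triangular system of congruences. The terms with $K=H$ in (2) form a general element of $T_H$. Hence each $y\in \mathrm{Gh}(R)$ has unique **Witt coordinates** $a_{H,h}\in R\otimes\mathbb Q$, computed by descending induction on $H$. Their integrality amounts to one congruence modulo $T_H$ for each $H$. For example, if $H$ is normal of index $p$ and $y_G=\sum c_g g$, the congruence is
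$$y_H\equiv\sum c_g^{\,p}\,\mathrm{ver}^G_H(g)\pmod{T_H}.$$

Let $\Psi_G(R)$ be the set of $y\in\prod_H R[H^{ab}]^\times$ satisfying (W) and (B).

**Theorem A.** *For every prime $p$, finite group $G$ and $p$-adic ring $R$,*
$$\theta(R[G]^\times)=\theta(K_1(R[G]))=\Psi_G(R).$$
*Thus $K_1'(R[G])\cong\Psi_G(R)$. If $G$ is a $p$-group, then (B) may be replaced by the norm relations*

**(N)** *for $H<K\le G$ with $[K:H]=p$, the norm of $y_K$ from $R[K^{ab}]$ to $R[H/K']$ equals the image of $y_H$.*

Over $\mathbb Z_p$ the congruences become linear. Let $\mu$ be the Möbius function of the subgroup lattice of $G$.

**Corollary B.** *For every $p$ and $G$, the group $K_1'(\mathbb Z_p[G])$ is isomorphic to the group of tuples $y\in\prod_H\mathbb Z_p[H^{ab}]^\times$ satisfying (B) and*
$$\sum_{H\le K\le G}\mu(H,K)\,\mathrm{ver}^K_H(y_K)\in T_H\qquad\text{for all }H\le G.$$

**Theorem C.**

1. *The functor $R\mapsto K_1'(R[G])$ on $p$-adic rings is represented by a smooth affine commutative group scheme over $\mathbb Z_p$.*
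2. *For every $p$-adic ring $R$ and every group $\Delta$ of automorphisms of $R$,*
$$K_1'(R^\Delta[G])\xrightarrow{\ \sim\ }K_1'(R[G])^\Delta .$$
*Equivalently, $\mathrm{Det}(R^\Delta[G]^\times)=\mathrm{Det}(R[G]^\times)^\Delta$. The same holds if $R$ is the ring of integers of any algebraic extension $L/\mathbb Q_p$ and $\Delta\le\mathrm{Aut}(L/\mathbb Q_p)$.*

Part 2 proves the conjecture of Izychev and Venjakob. Theorem D in §6 extends Theorem A to Iwasawa algebras of arbitrary profinite groups. It also proves the integrality statement needed for the Burns–Kato strategy, allowing $p=2$ and ramified coefficients. We prove nothing new about $SK_1$.

### Sources of the ideas

The polynomials (2) are a twisted form of the Witt–Burnside polynomials of Dress and Siebeneicher [DS]. The marks of §2 are modelled on theirs and on Boltje's [Bol]. Obtaining congruences from a group action on the Leibniz expansion goes back to [Wa] and [RW]. Induction through a central commutator of order $p$ is a device of Oliver [Ol] and Taylor [Ta]. Step 4 in §3 adapts an additive argument of [K1], and the use of Brauer induction in §4 is standard.

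The main new point is that (W) forces the *ordinary* logarithm to be integral at each stage of the induction, so no Frobenius is needed. The argument then applies to a universal coefficient ring, which lets us remove roots of unity in §5. Standard character theory is taken from [Se].

## 2. The Witt congruences

In this section $R$ is any commutative ring that is torsion-free over $\mathbb Z$.

A **decorated $G$-set** is a finite $G$-set $S$ with elements $a_s\in R$ and $k_s\in G_s^{ab}$ for each $s\in S$, such that $a_{gs}=a_s$ and $k_{gs}=gk_sg^{-1}$. Its **mark** $m(S)\in\mathrm{Gh}(R)$ is given by
$$m_H(S)=\sum_{s\in S^H}a_s^{[G_s:H]}\,\mathrm{ver}^{G_s}_H(k_s).$$
Let $\Omega_G(R)$ be the additive group generated by all marks.

The tuple $w(a)$ is the mark of $\coprod_{(K,k)\in\mathcal P}G/K$, where $gK$ is decorated by $(a_{K,k},gkg^{-1})$. So $w(R^{\mathcal P})\subseteq\Omega_G(R)$.

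**Lemma 2.1.** *$\Omega_G(R)$ is a subring of $\mathrm{Gh}(R)$. For $y\in\Omega_G(R)$ the following hold.*

(a) *If $C\le G$, then $(y_H)_{H\le C}\in\Omega_C(R)$.*

(b) *If $N\trianglelefteq G$, then the images of the $y_H$ in $R[(H/N)^{ab}]$, for $H\ge N$, form an element of $\Omega_{G/N}(R)$.*

(c) *Let $A\le Z(G)$ and $b\in A$. For $H\ge A$, let $u_{H/A}\in R$ be the coefficient of $b$ in $\mathrm{ver}^H_A(y_H)$, with the transfer extended $R$-linearly. Then $u\in\Omega_{G/A}(R)$.*

(d) *If $G=P\times Q$ and $\psi:Q\to R^\times$ is a homomorphism, then $((\mathrm{id}\otimes\psi)(y_{H\times Q}))_{H\le P}\in\Omega_P(R)$.*

*Proof.* The identity is the mark of a point decorated by $(1,1)$. For products, decorate a point $(s,s')\in S\times S'$ with stabiliser $L$ by
$$a_s^{[G_s:L]}a_{s'}^{[G_{s'}:L]}\quad\text{and}\quad \mathrm{ver}^{G_s}_L(k_s)\,\mathrm{ver}^{G_{s'}}_L(k_{s'}).$$
Transitivity of the transfer gives $m(S\times S')=m(S)m(S')$.

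The four operations are additive, so we may assume $y=m(S)$. The resulting tuples are the marks of the following decorated sets.

(a) The set $S$, decorated by $a_s^{[G_s:C_s]}$ and $\mathrm{ver}^{G_s}_{C_s}(k_s)$.

(b) The set $S^N$, decorated by $a_s$ and the image of $k_s$.

(c) The set $\{s\in S^A:\mathrm{ver}^{G_s}_A(k_s)=b\}$, decorated by $(a_s,1)$. It is $G$-stable because $A$ is central.

(d) The set $S^Q$. Here $G_s=P_s\times Q$ and $k_s=(k'_s,q_s)$, and we decorate by $(a_s\psi(q_s),k_s')$. This works because the transfer to $H\times Q$ sends $(k',q)$ to $(\mathrm{ver}^{P_s}_H k',\,q^{[P_s:H]})$. ∎

We first identify $\Omega_G(R)$ under an auxiliary hypothesis.

**(F)** There are ring endomorphisms $\varphi_n$ of $R$, for $n$ dividing $|G|$, with $\varphi_1=\mathrm{id}$ and $\varphi_{nn'}=\varphi_n\varphi_{n'}$. Moreover, the multiplicatively closed set $M=\{r:\varphi_n(r)=r^n\text{ for all }n\}$ generates $R/|G|R$ additively.

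Polynomial rings over $\mathbb Z$ satisfy (F), with $\varphi_n$ raising each variable to the $n$-th power. So does $\mathbb Z_p$, with $\varphi_n=\mathrm{id}$. Under (F), put
$$V^K_H\Big(\sum c_kk\Big)=\sum\varphi_{[K:H]}(c_k)\,\mathrm{ver}^K_H(k),\qquad D_H(y)=\sum_{K\ge H}\mu(H,K)V^K_H(y_K).$$

**Proposition 2.2.** *Under (F), both $w(R^{\mathcal P})$ and $\Omega_G(R)$ are equal to*
$$\mathcal L:=\{y\in\mathrm{Gh}(R):D_H(y)\in T_H\text{ for all }H\}.$$

*Proof.* The set $\mathcal L$ is an additive group. It contains $|G|\,\mathrm{Gh}(R)$, because $D_H(y)$ is $W_H$-invariant for $y\in \mathrm{Gh}(R)$.

We show that every mark lies in $\mathcal L$. Suppose first that all $a_s\in M$. Then
$$m_H(S)=\sum_{K\ge H}V^K_H(b_K),\qquad b_K=\sum_{s:\,G_s=K}a_sk_s.$$
The maps $V^K_H$ are transitive, so Möbius inversion gives $D_K(m(S))=b_K$. This lies in $T_K$, since $W_K$ acts freely on $\{s:G_s=K\}$.

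In general we may assume $S=G/K$, so that $a_s=a$ is constant. Changing $a$ modulo $|G|$ changes $m(S)$ by an element of $|G|\,\mathrm{Gh}(R)$. So we may assume $a=\sum_{i\in I}r_i$, with $I$ finite and $r_i\in M$.

View each $s\in S$ as a subset of $G$, on which $G_s$ acts simply transitively. Let $S'$ be the $G$-set of pairs $(s,f)$ with $f:s\to I$ a function. If $(s,f)$ has stabiliser $L$, decorate it by $\prod_{e\in L\backslash s}r_{f(e)}\in M$ and $\mathrm{ver}^{G_s}_L(k_s)$. Then
$$m_H(S')=\sum_{s\in S^H}\Big(\sum_{f:H\backslash s\to I}\ \prod_{e\in H\backslash s}r_{f(e)}\Big)\mathrm{ver}^{G_s}_H(k_s)=m_H(S).$$
Hence $\Omega_G(R)\subseteq\mathcal L$.

It remains to show $\mathcal L\subseteq w(R^{\mathcal P})$. Let $y\in\mathcal L$. Suppose we have found $a\in R^{\mathcal P}$, supported on subgroups of order greater than $d$, with $w_K(a)=y_K$ for all $|K|>d$. Since $y-w(a)\in\mathcal L$, for $|H|=d$ we get
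$$y_H-w_H(a)=D_H(y-w(a))\in T_H .$$
So this difference equals $\sum_h n(H,h)a_{H,h}h$ for unique, conjugation-invariant $a_{H,h}\in R$. Descending induction on $d$ finishes the proof. ∎

**Corollary 2.3.** *For every torsion-free $R$ we have $\Omega_G(R)=w(R^{\mathcal P})$. If $y\in\Omega_G(R)$ and $y_K=0$ for all $K>H$, then $y_H\in T_H$.*

*Proof.* Replacing the $a_s$ by one variable for each orbit shows that every element of $\Omega_G(R)$ is a specialisation of an element of $\Omega_G(\mathbb Z[X_1,\dots,X_r])$. Proposition 2.2 now gives the first assertion.

For the second, write $y=w(a)$. Descending induction in (2) gives $a_{K,k}=0$ for all $K>H$. Only the terms with $K=H$ remain. ∎

**Proposition 2.4.** *For every $X\in M_n(R[G])$ we have $\theta(X)\in\Omega_G(R)$.*

*Proof.* We may take $X$ to be the generic matrix over a polynomial ring $R$. Then $|G|\,\mathrm{Gh}(R)\subseteq\Omega_G(R)$ by Proposition 2.2.

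Let $Y=G\times\{1,\dots,n\}$, a free left $G$-set, so that $R[G]^n=R[Y]$. Write right multiplication by $-X$ as $e\mapsto\sum_{e'\in Y}c(e,e')e'$. Then $c(ge,ge')=c(e,e')$.

Let $e_1,\dots,e_r$ represent $H\backslash Y$. An $H$-equivariant permutation $\sigma$ of $Y$ is given by $\sigma(e_i)=h_ie_{\pi(i)}$, with $\pi\in S_r$ and $h_i\in H$ arbitrary. Put
$$c_H(\sigma)=\prod_i c(e_i,\sigma e_i),\qquad d_H(\sigma)=h_1\cdots h_r\in H^{ab},$$
and let $\kappa_H(\sigma)$ be the number of cycles of $\pi$. These quantities are independent of the representatives and compatible with conjugation by $G$. Since $\mathrm{sgn}(\pi)=(-1)^{r-\kappa_H(\sigma)}$, the Leibniz formula gives
$$\theta_H(X)=\sum_{\sigma}(-1)^{\kappa_H(\sigma)}c_H(\sigma)\,d_H(\sigma),\tag{3}$$
summed over the $H$-equivariant permutations. In particular $\theta(X)\in\mathrm{Gh}(R)$.

If $H\le K$ and $\sigma$ is $K$-equivariant, then
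$$c_H(\sigma)=c_K(\sigma)^{[K:H]},\qquad d_H(\sigma)=\mathrm{ver}^K_H\,d_K(\sigma).\tag{4}$$
To see this, use the representatives $u_je_i$, where the $u_j$ represent $H\backslash K$ and the $e_i$ represent $K\backslash Y$. The first identity follows from the invariance of $c$. For the second, write $\sigma(e_i)=k_ie_{\pi(i)}$ and $u_jk_i=h_{ij}u_{j'}$. Then $\prod_jh_{ij}=\mathrm{ver}^K_H(k_i)$ by the definition of the transfer.

Put $q=2|G|-1$. Let $S$ be the set of pairs $(\sigma,f)$, where $\sigma$ is any permutation of $Y$ and $f:Y\to\{1,\dots,q\}$ satisfies $f\sigma=f$. Let $G$ act by $g(\sigma,f)=(g\sigma g^{-1},fg^{-1})$. Decorate $s=(\sigma,f)$ by $c_{G_s}(\sigma)$ and $d_{G_s}(\sigma)$.

For an $H$-equivariant $\sigma$, there are $q^{\kappa_H(\sigma)}$ functions $f$ with $(\sigma,f)\in S^H$. By (4),
$$m_H(S)=\sum_\sigma q^{\kappa_H(\sigma)}c_H(\sigma)\,d_H(\sigma).$$
As $q\equiv-1\pmod{|G|}$, formula (3) gives $\theta(X)-m(S)\in|G|\,\mathrm{Gh}(R)\subseteq\Omega_G(R)$. ∎

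For a $p$-adic ring $R$, these results and (1) show that $\Psi_G(R)$ is closed under multiplication and that
$$\theta(R[G]^\times)\subseteq\theta(K_1(R[G]))\subseteq\Psi_G(R).\tag{5}$$

## 3. The case of p-groups

For a $p$-group, (B) implies (N). Indeed, if $\psi$ is a character of $H/K'$, then $\mathrm{Ind}_H^K\psi$ is the sum of the $p$ extensions $\tilde\psi$ of $\psi$ to $K^{ab}$. So (B) gives $\psi(y_H)=\prod\tilde\psi(y_K)$, which is the value of $\psi$ on the norm of $y_K$. Characters separate the elements of $R[H/K']$ because $R$ is torsion-free.

Theorem A for $p$-groups therefore follows from (5) and the next proposition.

**Proposition 3.1.** *Let $G$ be a $p$-group and $R$ a $p$-adic ring. Every $y\in\prod_HR[H^{ab}]^\times$ satisfying (W) and (N) lies in $\theta(R[G]^\times)$.*

### Preliminaries on the logarithm

Let $Z=\langle z\rangle$ have order $p$. Put $t=1-z$ and $\nu=1+z+\dots+z^{p-1}$. Expanding $(1-t)^p=1$ gives $t^p\in pt\,\mathbb Z[Z]$. Since $v_p(n!)\le\lfloor (n-1)/(p-1)\rfloor$, for $n\ge1$ we can write
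$$t^n/n!=t\,d_n,\qquad (-1)^{n-1}t^n/n=t\,c_n,$$
with $d_n\in\mathbb Z_p[Z]$ and $c_n=(-1)^{n-1}(n-1)!\,d_n$. Note that $c_n\to0$.

Let $\Gamma$ be a finite $p$-group with a homomorphism from $Z$ to its centre. Let $J=J_\Gamma$ be the kernel of the augmentation $R[\Gamma]\to R/p$. Some power of $J$ lies in $pR[\Gamma]$. We use four facts.

**(L1)** The series $\log(1+tu)=t\sum_{n\ge1}c_nu^n$ converges for all $u\in R[\Gamma]$. If $u\in dR[\Gamma]$ with $d\in\mathbb Z$, its value lies in $dtR[\Gamma]$.

**(L2)** The map $\log:1+tJ\to tJ$ is bijective, with inverse $\exp(tu)=1+t\sum_{n\ge1} d_nu^n$. Indeed, the two series are mutually inverse over $\mathbb Z_p[Z]$, and they can be evaluated at any $u\in J$ because $u^n\to0$.

**(L3)** If $\Gamma$ is abelian, then $\log$ is a homomorphism on $1+tR[\Gamma]$, and $\log\det(1+tM)=\mathrm{tr}\log(1+tM)$ for every square matrix $M$ over $R[\Gamma]$. These are the usual power series identities. They converge in $R[\Gamma][1/p]$ since $t^p\in pR[\Gamma]$.

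**(L4)** If $F$ is a finite $Z$-set, then every element of $R[F]$ killed by $\nu$ lies in $tR[F]$. Indeed, its coefficients sum to zero on each free orbit. They vanish at the fixed points because $R$ has no $p$-torsion.

### Proof of Proposition 3.1

We use induction on $|G|$. At any point we may replace $y$ by $y\,\theta(x^{-1})$ with $x\in R[G]^\times$, since this preserves (W) and (N). We will reduce to $y=1$.

If $G$ is abelian, take $x=y_G$. Then $y_G=1$, and (N) gives $y=1$.

Suppose $G$ is not abelian. Choose $g_0$ in the second centre of $G$ but not in the centre. The map $h\mapsto hg_0h^{-1}g_0^{-1}$ is a nontrivial homomorphism $G\to Z(G)$, so its image contains an element $z$ of order $p$. Thus $z$ is central, $z\in G'$, and $zg_0$ is conjugate to $g_0$. Define $Z$, $t$ and $\nu$ as above.

**Step 1: reduction modulo $Z$.** The image of $y$ for the group $G/Z$ satisfies (W) by Lemma 2.1(b). It satisfies (N) because norms commute with base change. By induction it comes from a unit of $R[G/Z]$. This unit lifts to a unit of $R[G]$, because $t$ is central and topologically nilpotent. We may therefore assume
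$$y_H\in1+tR[H^{ab}]\qquad\text{for all }H\ge Z.\tag{6}$$
For these $H$, put $\ell_H=\log y_H\in tR[H^{ab}]$.

**Step 2: integrality.** For $g\in G$ let $A_g=\langle g,z\rangle$. This is a central subgroup of $C_g=C_G(g)$. Define
$$\lambda(g)=\frac{\text{coefficient of }g\text{ in }\ell_{A_g}}{[C_g:A_g]}\in R[1/p].$$
We claim that $\lambda(g)\in R$.

Write $A=A_g$, $C=C_g$ and $d=[C:A]$. If $A<H\le C$, then $\mathrm{ver}^H_A(z)=z^{[H:A]}=1$. Hence (6) gives $\mathrm{ver}^H_A(y_H-1)=0$.

Fix $b\in A$ and apply Lemma 2.1(a) and (c) to $y-1$. We obtain an element of $\Omega_{C/A}(R)$ that vanishes at every nontrivial subgroup of $C/A$. Its component at the trivial subgroup is the coefficient of $b$ in $y_A-1$. By Corollary 2.3, this component lies in $|C/A|\,R=dR$.

Thus $y_A-1\in dR[A]\cap tR[A]$. This intersection equals $dtR[A]$, because $R[A/Z]$ is torsion-free. By (L1) we get $\ell_A\in dR[A]$, which proves the claim.

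**Step 3: reduction to $\lambda=0$.** The function $\lambda$ is a class function because $y\in\mathrm{Gh}(R)$. We have $A_{zg}=A_g$, $C_{zg}=C_g$ and $\nu\ell_{A_g}=0$, so $\sum_{i=0}^{p-1}\lambda(z^ig)=0$. Hence $\nu$ kills the element $\sum_{[g]}\lambda(g)[g]$ of $R[\mathrm{Conj}(G)]$. By (L4), this element is the image of $tu$ for some $u\in R[G]$.

Let $\varepsilon(u)\in R$ be the augmentation of $u$, and put
$$\xi=t\,(u-\varepsilon(u)g_0)\in tJ_G .$$
Since $g_0$ and $zg_0$ are conjugate, $\xi$ and $tu$ have the same image in $R[\mathrm{Conj}(G)]$. So the coefficients of $\xi$ on the conjugacy class of $g$ sum to $\lambda(g)$.

Let $x=\exp\xi\in1+tJ_G$. It is a unit, and $\theta(x)$ satisfies (6). By (L3), $\log\theta_{A_g}(x)$ is the trace of right multiplication by $\xi$ on the $R[A_g]$-module $R[G]$.

The trace of right multiplication by $g'\in G$ is the sum of the elements $sg's^{-1}$ over those cosets $A_gs$ for which $sg's^{-1}\in A_g$. Its coefficient at $g$ is $[C_g:A_g]$ if $g'$ is conjugate to $g$, and $0$ otherwise. So the coefficient of $g$ in $\log\theta_{A_g}(x)$ is $[C_g:A_g]\lambda(g)$.

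After replacing $y$ by $y\,\theta(x^{-1})$, we therefore have both (6) and $\lambda=0$.

**Step 4: $\ell_H=0$ for all $H\ge Z$.** We use ascending induction on $H$. Let $h\in H$ have image $\bar h\in H^{ab}$. If $A_h=H$, then the coefficient of $\bar h$ in $\ell_H$ vanishes because $\lambda(h)=0$.

Otherwise, choose $H_0$ of index $p$ in $H$ with $A_h\le H_0$. By (N) and (L3), the trace of $\ell_H$ from $R[H^{ab}]$ to $R[H_0/H']$ is the image of $\ell_{H_0}$, which is zero by induction. The coefficient of $\bar h$ in this trace is $p$ times its coefficient in $\ell_H$. So the latter vanishes.

**Step 5: $y=1$.** For $H\ge Z$ we use descending induction on $H$. Since $z\in G'$, (6) gives $y_G=1$.

Let $Z\le H<G$, and suppose $y_K=1$ for all $K>H$. Corollary 2.3 gives $y_H-1\in T_H$, and (6) gives $\nu(y_H-1)=0$. The $R$-module $T_H$ has a basis consisting of the distinct traces of elements of $H^{ab}$, and $Z$ permutes this basis. So $y_H-1\in tT_H$ by (L4).

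As $H$ is a proper subgroup of a $p$-group, $p$ divides $|W_H|$. Hence $T_H\subseteq J_{H^{ab}}$. Now $y_H\in1+tJ_{H^{ab}}$ and $\log y_H=0$, so $y_H=1$ by (L2).

Finally, suppose $H$ does not contain $Z$. Then $K=H\times Z$ has $K'=H'$, and (N) says that $y_H$ is the norm of $y_K=1$. ∎

## 4. Arbitrary groups, with enough roots of unity

**Proposition 4.1.** *Let $G$ be any finite group and $R$ a $p$-adic ring that is an $O$-algebra. Then $\theta(R[G]^\times)=\Psi_G(R)$.*

*Proof.* Using the multiplication map $R_O\to R$, we regard character values and determinants as elements of $R$.

Let $y\in\Psi_G(R)$. By (B) and Brauer's theorem, there is a homomorphism $f$ from the group of virtual characters of $G$ to $R^\times$ such that $f(\mathrm{Ind}_H^G\psi)=\psi(y_H)$. It suffices to find $x\in R[G]^\times$ with $\mathrm{Det}(x)=f$. Indeed, (1) and the orthogonality relations then give $\theta(x)=y$.

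First let $E\le G$ be nilpotent, and put $f_E=f\circ\mathrm{Ind}_E^G$. Write $E=P\times Q$, with $P$ a $p$-group and $|Q|$ prime to $p$. Each irreducible character $\rho$ of $Q$ has the form $\mathrm{Ind}_{Q_1}^Q\psi$ with $\psi$ linear. For $H\le P$ put
$$y^\rho_H=(\mathrm{id}\otimes\psi)(y_{H\times Q_1})\in R[H^{ab}]^\times .$$

The tuple $y^\rho$ satisfies (W) by Lemma 2.1(a) and (d). For each linear character $\phi$ of $H$,
$$\phi(y^\rho_H)=f_E\big((\mathrm{Ind}_H^P\phi)\otimes\rho\big).$$
So $y^\rho$ satisfies (N), by the argument at the start of §3. Proposition 3.1 gives $x_\rho\in R[P]^\times$ with $\theta(x_\rho)=y^\rho$. It follows that $\mathrm{Det}(x_\rho)(\chi)=f_E(\chi\otimes\rho)$ for all characters $\chi$ of $P$.

Since $|Q|$ is prime to $p$, we have $R[E]\cong\prod_\rho M_{\rho(1)}(R[P])$. The unit $x_E=(\mathrm{diag}(x_\rho,1,\dots,1))_\rho$ satisfies $\mathrm{Det}(x_E)=f_E$.

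By Brauer's theorem, write $1_G=\sum n_i\,\mathrm{Ind}_{E_i}^G\psi_i$, with $E_i$ nilpotent and $\psi_i$ linear. Let $x_i\in R[E_i]^\times\subseteq R[G]^\times$ be the image of $x_{E_i}$ under the $R$-algebra automorphism $e\mapsto\psi_i(e)e$ of $R[E_i]$. For every character $\chi$ of $G$,
$$\mathrm{Det}(x_i)(\chi)=f_{E_i}(\psi_i\cdot\chi|_{E_i})=f(\chi\cdot\mathrm{Ind}_{E_i}^G\psi_i).$$
Hence $x=\prod x_i^{n_i}$ has $\mathrm{Det}(x)=f$. ∎

## 5. Proofs of Theorem A, Corollary B and Theorem C

### The group scheme

Let $\mathbf W$ be affine space over $\mathbb Z_p$ with coordinates indexed by $\mathcal P$. Apply Lemma 2.1 and Corollary 2.3 to polynomial rings. They show that sums, negatives and products of tuples $w(a)$ have Witt coordinates given by integer polynomials. Since $w$ is injective over torsion-free rings, these polynomials make $\mathbf W$ a commutative ring scheme. Its unit group $\mathbf W^\times$ is an affine group scheme of finite type.

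Let $\mathbf U$ be the group scheme $R\mapsto R[G]^\times$. It is open in an affine space, so it is smooth with geometrically connected fibres. Proposition 2.4, applied to the generic element of the group ring, gives a homomorphism $\Theta:\mathbf U\to\mathbf W^\times$ with $w\circ\Theta=\theta$.

Condition (B) on $w(a)$ defines a closed subgroup scheme of $\mathbf W^\times$. Let $\mathbf V$ be the schematic closure of its generic fibre. This is a flat, affine, commutative group scheme of finite type over $\mathbb Z_p$. The map $\Theta$ factors through $\mathbf V$ because $\mathbf U$ is flat. Let $\mathbf N=\ker\Theta$.

**Lemma 5.1.** *For every $p$-adic ring $R$, the map $w$ identifies $\mathbf V(R)$ with $\Psi_G(R)$.*

*Proof.* As $R$ is torsion-free, $w$ identifies $\mathbf V(R)$ with the set of $y\in\Psi_G(R)$ such that $y^{-1}$ also satisfies (W). Let $y\in\Psi_G(R)$. By Proposition 4.1, $\Psi_G(R_O)$ is a group. So the Witt coordinates of $y^{-1}$ lie in $R_O\cap R[1/p]=R$. ∎

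**Lemma 5.2.** *For every $n$, the schemes $\mathbf V$ and $\mathbf N$ are smooth over $\mathbb Z/p^n$, and $\Theta:\mathbf U\to\mathbf V$ is smooth and surjective modulo $p^n$. The special fibre of $\mathbf N$ is geometrically connected.*

*Proof.* Let $\widehat R$ be the $p$-adic completion of the coordinate ring of $\mathbf V\otimes O$. It is a $p$-adic ring and an $O$-algebra. By Proposition 4.1, the tautological point of $\mathbf V(\widehat R)$ lifts to $\mathbf U(\widehat R)$. Reducing modulo $p^n$ gives a scheme-theoretic section $\sigma$ of $\Theta$ over $O/p^n$.

Over $O/p^n$ we therefore have an isomorphism of schemes
$$\mathbf N\times\mathbf V\xrightarrow{\sim}\mathbf U,\qquad(u,v)\mapsto u\,\sigma(v),$$
under which $\Theta$ is the second projection. So $\mathbf N$ and $\mathbf V$ are retracts of $\mathbf U$ over $O/p^n$. Formal smoothness and geometric connectedness of fibres pass to retracts. This proves all the assertions over $O/p^n$. They descend along the faithfully flat map $\mathbb Z/p^n\to O/p^n$. ∎

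**Lemma 5.3.** *Over $\mathbb F_p$, the morphism $\Theta:\mathbf U\to\mathbf V$ has a scheme-theoretic section.*

*Proof.* In this proof all schemes are over $\mathbb F_p$. By Wedderburn's principal theorem,
$$\mathbb F_p[G]=\mathfrak r\oplus\prod_iM_{n_i}(k_i),$$
where $\mathfrak r$ is the radical, the second summand is a subalgebra, and the $k_i$ are finite fields. Define subgroups of $\mathbf U$ by
$$\mathbf U_1=1+\mathfrak r,\qquad \mathbf S=\prod_i\mathrm{Res}_{k_i/\mathbb F_p}SL_{n_i},\qquad \mathbf D=\prod_i\mathrm{Res}_{k_i/\mathbb F_p}\mathbb G_m .$$
Here $\mathbb G_m$ is embedded in $GL_{n_i}$ as $\mathrm{diag}(*,1,\dots,1)$. Put $\mathbf B=\mathbf U_1\rtimes\mathbf D$. Multiplication $\mathbf B\times\mathbf S\to\mathbf U$ is an isomorphism of schemes.

The group $\mathbf S$ is smooth, $\mathbf S(\overline{\mathbb F}_p)$ is perfect, and $\mathbf V$ is commutative. So $\Theta$ kills $\mathbf S$. It follows that $\mathbf N\cong\mathbf N_0\times\mathbf S$ as schemes, where $\mathbf N_0=\mathbf N\cap\mathbf B$. By Lemma 5.2, $\mathbf N_0$ is smooth and connected, and $\mathbf B\to\mathbf V$ is smooth and surjective. Thus $\mathbf B\to\mathbf V$ is an $\mathbf N_0$-torsor.

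We claim that $\mathbf N_0\subseteq\mathbf U_1$. Let $b\in\mathbf N_0(\overline{\mathbb F}_p)$. Then $\theta_H(b)=w_H(\Theta(b))=1$ for all $H$. So $b$ has determinant $1$ on every $\overline{\mathbb F}_p[G]$-module induced from a one-dimensional module.

These modules generate the Grothendieck group of $\overline{\mathbb F}_p[G]$, by Brauer's theorem and the surjectivity of the decomposition map [Se, Theorem 33]. Hence $b$ has determinant $1$ on every simple module. These determinants are exactly the coordinates of the image of $b$ in $\mathbf D(\overline{\mathbb F}_p)$. Since $\mathbf N_0$ is reduced, the claim follows.

So $\mathbf N_0$ is a smooth connected unipotent group over a perfect field. Such a group is a successive extension of copies of $\mathbb G_a$ [Bor, 15.5]. Every $\mathbb G_a$-torsor over an affine scheme is trivial, and hence so is every $\mathbf N_0$-torsor. As $\mathbf V$ is affine, $\mathbf B\to\mathbf V$ has a section. ∎

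### The proofs

**Proof of Theorem A.** Let $y\in\Psi_G(R)$. By Lemma 5.1, $y=w(a)$ with $a\in\mathbf V(R)$. Lemma 5.3 gives $x_1\in\mathbf U(R/p)$ with $\Theta(x_1)=a\bmod p$. By the smoothness in Lemma 5.2, we can lift it successively to compatible elements $x_n\in\mathbf U(R/p^n)$ with $\Theta(x_n)=a\bmod p^n$.

Their limit $x\in R[G]^\times$ satisfies $\Theta(x)=a$, so $\theta(x)=y$. Together with (5), this proves the equalities. The statement about (N) was proved in §3. ∎

**Proof of Corollary B.** Conjugate pairs $(H,\psi)$ induce the same character, so (B) implies $y\in\mathrm{Gh}(\mathbb Z_p)$. Now combine Theorem A with Proposition 2.2 for $R=\mathbb Z_p$ and $\varphi_n=\mathrm{id}$. ∎

**Proof of Theorem C.** By Theorem A and Lemma 5.1, the scheme $\mathbf V$ represents the functor. It is flat and of finite type. Its special fibre is smooth by Lemma 5.2, and its generic fibre is smooth because it is a group scheme in characteristic zero. This proves part 1.

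For part 2, the subring $R^\Delta$ is closed in $R$ and satisfies $R^\Delta\cap p^nR=p^nR^\Delta$. So it is a $p$-adic ring.

Let $y\in\Psi_G(R)^\Delta$. Each $y_H^{\pm1}$ has coefficients in $R^\Delta$. The Witt coordinates of $y$ lie in $R$, and they are fixed by $\Delta$ because they are unique. Condition (B) is unaffected by enlarging the ring. Hence $\Psi_G(R)^\Delta=\Psi_G(R^\Delta)$. Since $\theta$ is $\Delta$-equivariant, Theorem A gives the assertion.

The ring of integers of an algebraic extension of $\mathbb Q_p$ is a directed union of $p$-adic rings. Theorem A passes to such unions, so the same argument applies. ∎

## 6. Iwasawa algebras

Let $\mathcal O$ be the ring of integers of any finite extension of $\mathbb Q_p$, with uniformiser $\varpi$. Let $\mathcal G$ be a profinite group and $\Lambda=\mathcal O[[\mathcal G]]$. For open $U\le\mathcal G$, define $\theta_U:M_n(\Lambda)\to\mathcal O[[U^{ab}]]$ as before.

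Given $y\in\prod_U\mathcal O[[U^{ab}]]$ and an open normal subgroup $N$, let $y^N$ be the tuple of images of the $y_U$ in $\mathcal O[(U/N)^{ab}]$, for $U\ge N$.

**Theorem D.**

1. *A tuple $y$ lies in $\theta(\Lambda^\times)$ if and only if $y^N\in\Psi_{\mathcal G/N}(\mathcal O)$ for all $N$.*
2. *Suppose $\mathcal G$ has an open central subgroup $Z\cong\mathbb Z_p$, and put $\Sigma=\mathcal O[[Z]]\setminus\varpi\mathcal O[[Z]]$. Let $x\in K_1(\Sigma^{-1}\Lambda)$ satisfy $\theta_U(x)\in\mathcal O[[U^{ab}]]^\times$ for all $U\ge Z$. Then there is $x'\in\Lambda^\times$ with $\theta_U(x')=\theta_U(x)$ for all $U\ge Z$.*

For odd $p$ and unramified coefficients, results of the type of part 2 are due to Ritter–Weiss, Burns and Kakde; see [K2] and [Ve].

*Proof.* **Part 1.** Necessity follows from Theorem A. Conversely, by Theorem A the sets $\{x\in\mathcal O[\mathcal G/N]^\times:\theta(x)=y^N\}$ are nonempty. They form an inverse system of compact sets, so their limit is nonempty.

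**Part 2.** By Schur's theorem $\mathcal G'$ is finite. So $Z_U:=Z\cap U$ embeds as an open subgroup of $U^{ab}$, for every open $U$.

Represent $x$ by $s_0^{-1}X$, with $X\in M_n(\Lambda)$ and $s_0\in\Sigma$. Put $s=s_0^n$, and put $y_U=\theta_U(x)$ for $U\ge Z$.

For any open $U$ we have $(UZ)'=U'$. So $\theta_U$ is $\theta_{UZ}$ followed by the norm to $\mathcal O[[U^{ab}]]$. Define $y_U$ to be the norm of $y_{UZ}$. Then every $y_U$ is a unit, and
$$\theta(X)=\theta(s)\,y .$$
The element $s_U:=\theta_U(s)$ is a power of the norm of $s$ from $\mathcal O[[Z]]$ to $\mathcal O[[Z_U]]$. So it lies in $\mathcal O[[Z_U]]$ and is not divisible by $\varpi$. In particular it is not a zero divisor in $\mathcal O[[U^{ab}]]$, and therefore $y$ is conjugation-invariant. By part 1, it suffices to check (B) and (W) for each $y^N$.

*Condition (B).* Let $O$ be the ring of integers of a finite extension of $\mathbb Q_p$ containing $\mu_{[\mathcal G:N]}$ and all conjugates of $\mathcal O$. It suffices to check (B) after each embedding $\mathcal O\to O$.

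Let $\gamma:\mathcal G\to Z$ be the transfer, which is injective on $Z$. A linear character $\psi$ of $U/N$ gives a ring homomorphism $\psi\gamma:\mathcal O[[U^{ab}]]\to O[[Z]]$. Reducing modulo the maximal ideal of $O$, where $\psi|_{Z_U}$ becomes trivial, shows that $(\psi\gamma)(s_U)\neq0$.

The element $(\psi\gamma)(\theta_U X)$ is the determinant of $X$ on $(\mathrm{Ind}\,\psi)\otimes\gamma$, and likewise for $s$. So a relation $\sum n_i\,\mathrm{Ind}\,\psi_i=0$ gives product relations for both $X$ and $s$ in the fraction field of $O[[Z]]$. Dividing them gives $\prod(\psi_i\gamma)(y_{U_i})^{n_i}=1$. Applying the augmentation of $O[[Z]]$ gives (B).

*Condition (W).* Let $\Omega_\infty$ be the ring of tuples $u$ with $u^N\in\Omega_{\mathcal G/N}(\mathcal O)$ for all $N$. It contains $\theta(X)$ and $\theta(s)$, by Proposition 2.4. Define $W_U$ and $T_U\subseteq\mathcal O[[U^{ab}]]$ as before. We need three facts.

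(i) *If $u\in\Omega_\infty$ and $u_V=0$ for all $V>U$, then $u_U\in T_U$.* This holds at each finite level by Corollary 2.3, and $T_U$ is closed.

(ii) *For each $\tau\in T_U$ there is $u\in\Omega_\infty$ such that $u_U=\tau$, and $u_V=0$ unless $V$ is conjugate to a subgroup of $U$.* At each level $N\le U$, the solutions form a compact subset of $w(\mathcal O^{\mathcal P})$. It is nonempty by (2). These sets form an inverse system by Lemma 2.1(b), so their limit is nonempty.

(iii) *Multiplication by $s_U$ is injective on $\mathcal O[[U^{ab}]]/T_U$.* The group $Z_U\times W_U$ acts on $U^{ab}$ by translation and conjugation, with finitely many orbits. Each stabiliser meets $Z_U$ trivially, so it is finite. It therefore lies in $W_U$, since $Z_U$ is torsion-free. Thus $U^{ab}\cong Z_U\times F$ equivariantly, for a finite $W_U$-set $F$. It follows that $\mathcal O[[U^{ab}]]/T_U$ is a direct sum of modules $\mathcal O[[Z_U]]/(m)$, with integers $m\ge0$. The element $s_U$ acts injectively on each of these, because $\varpi$ is a prime element that does not divide $s_U$.

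Suppose that $u\in\Omega_\infty$ agrees with $y$ on all subgroups of index less than $d$, and let $U$ have index $d$. Apply (i) to
$$\theta(s)(y-u)=\theta(X)-\theta(s)u\in\Omega_\infty .$$
This gives $s_U(y_U-u_U)\in T_U$, and (iii) gives $y_U-u_U\in T_U$.

There are only finitely many open subgroups of index $d$. Applying (ii) to one from each conjugacy class, we can correct $u$ so that it agrees with $y$ on all subgroups of index at most $d$. Continuing up to $d=[\mathcal G:N]$ gives $y^N=u^N$, which satisfies (W). ∎
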